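\documentclass[oneside,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{main-thm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{exam}[thm]{Example}
\newtheorem*{problem}{Problem}

\newcommand{\La}{\Lambda}
\newcommand{\Ga}{\Gamma}
\DeclareMathOperator{\pd}{\mathsf{pd}}
\DeclareMathOperator{\findim}{\mathsf{fin.dim}}
\DeclareMathOperator{\Tor}{\mathsf{Tor}}
\DeclareMathOperator{\rad}{\mathsf{rad}}
\DeclareMathOperator{\tip}{Tip}

\begin{document}

\title[A short proof of monomial arrow removal]{A short proof of the monomial arrow removal theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Finitistic dimension, Bound quiver algebras, Monomial arrow removal}
\subjclass[2020]{16E10, 16E30, 16G20}

\begin{abstract}
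Erdmann, Giatagantzidis, Psaroudakis and Solberg proved that $\findim\La\leq\findim\Ga+2$ whenever $\Ga$ is a strict monomial arrow removal of a bound quiver algebra $\La$. We give a short, self-contained proof, in which a projective resolution of the left $\La$-module $\Ga$ is read off from the given relations. The proof needs neither Gr\"obner bases nor cleft extensions, and it uses the overlap conditions on only one side of the arrow. A few more lines give the version of the theorem whose hypothesis is stated for a Gr\"obner basis. Under the original two-sided hypothesis, we also show that $\max\{\findim\La,2\}=\max\{\findim\Ga,2\}$.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}\tableofcontents

\section{Introduction and main result}

Green, Psaroudakis and Solberg \cite{GPS} showed that the finiteness of the finitistic dimension of a bound quiver algebra can be tested after deleting an arrow that occurs in no defining relation. Other invariants of this operation were studied in \cite{EPS}. Here the finitistic dimension $\findim\La$ is the supremum of the finite values of $\pd X$, as $X$ runs through the finitely generated right $\La$-modules. These works were motivated by the conjecture that it is finite for every finite-dimensional algebra, to which a counterexample has recently been announced \cite{OpenAI}.

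Erdmann, Giatagantzidis, Psaroudakis and Solberg \cite{EGPS} extended the method to certain arrows that occur in one monomial relation. Their hypothesis is an elementary condition on paths, but their proof passes through the Gr\"obner basis algorithm and cleft extensions of abelian categories. This suggests the following task.

\begin{problem}
Deduce the monomial arrow removal theorem directly from the given relations.
\end{problem}

Let $\La=kQ/I$, where $k$ is a field, $Q$ is a finite quiver and $I$ is an admissible ideal. Paths are composed from left to right. Fix an arrow $\alpha$, and put
\[
K=\La\alpha\La,\qquad \Ga=\La/K .
\]
An element of $kQ$ \emph{avoids} $\alpha$ if no path occurring in it contains $\alpha$. Let $p$ and $q$ be paths that avoid $\alpha$ and for which $p\alpha q$ is a path. We consider three conditions on a subset $T\subseteq kQ$.
\begin{enumerate}
\item[(M)] The set $T$ generates $I$ and contains $p\alpha q$, and its other elements avoid $\alpha$.
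\item[(L)] No path occurring in $T$ is a subpath of $p$, or has a non-trivial terminal segment that is an initial segment of $p$.
\item[(R)] No path occurring in $T$ is a subpath of $q$, or has a non-trivial initial segment that is a terminal segment of $q$.
\end{enumerate}
A path counts as a segment of itself. We write (L$'$), respectively (R$'$), for the condition that $T$ is a Gr\"obner basis of $I$ and the set of its tips satisfies (L), respectively (R). These terms are recalled in Subsection~\ref{sub:cancel}.

By definition, a \emph{strict $\alpha$-monomial generating set} satisfies (M), (L) and (R), together with some further requirements that we never use \cite[Definition~2.1]{EGPS}. A \emph{strict $\alpha$-monomial Gr\"obner basis} satisfies (M), (L$'$) and (R$'$) \cite[Definition~2.11]{EGPS}. The next result therefore contains both the Main Theorem of \cite{EGPS} and its more general form \cite[Theorem~4.5]{EGPS}.

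\begin{main-thm}
Suppose that $T$ satisfies \textup{(M)} and one of \textup{(L)} and \textup{(L$'$)}. Then
\[
\findim\La\leq\findim\Ga+2 .
\]
In particular, if $\findim\Ga$ is finite, then so is $\findim\La$.
\end{main-thm}

The proof has three steps. Cutting paths at their last $\alpha$ gives a presentation of $K$ (Lemma~\ref{lem:cut}). Deleting a terminal $p$ from paths preserves $I$, so the left ideal $\La p$ is projective (Lemma~\ref{lem:cancel}). Hence $\pd{}_\La\Ga\leq2$, and the bound follows by reducing a minimal projective resolution modulo $K$.

The last step is the change of rings argument of Small \cite[Theorem~1]{Small}, in the form with minimal resolutions used by Giatagantzidis \cite[Theorem~A]{Gia1}. We include its few lines. The shortest proof that we can assemble from the literature combines that argument with the resolutions of $K$ in \cite[Lemma~4.2]{EGPS}. In a similar way, it is observed in \cite{Gia2} that those resolutions make $\findim\La$ and $\findim\Ga$ finite simultaneously. Both routes retain the combinatorial part of \cite{EGPS}: one shows that strictness survives every overlap relation and every division step of the Gr\"obner basis algorithm \cite[Lemma~2.14]{EGPS}, and then computes with normal forms.

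Our contribution is to remove this part. The two lemmas below are versions of \cite[Lemmas~4.2 and~4.1]{EGPS}, proved by inspecting the products $utv$ that span $I$. The first needs no overlap condition at all, and the second needs only the condition on $p$. A Gr\"obner basis appears only in the case (L$'$), where it is part of the hypothesis.

Section~\ref{sec:ideal} contains the two lemmas. In Section~\ref{sec:proof} we prove the Main Theorem, and then show separately that the original two-sided hypothesis gives a sharper comparison (Theorem~\ref{thm:sharp}). Section~\ref{sec:examples} illustrates the role of the hypotheses.

\section{The ideal generated by the arrow}\label{sec:ideal}

Throughout, $T$ satisfies (M), and $\otimes$ stands for $\otimes_k$. We put $A=kQ$ and use the same letter for a path and for its residue classes. Let $e$ and $f$ be the trivial paths at the source and target of $\alpha$, and let $e'$ be the trivial path at the source of $p$.

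\subsection{Cutting paths at the last occurrence of the arrow}

Let $B\subseteq A$ be the subalgebra spanned by the paths that avoid $\alpha$, and let $J$ be the ideal of $B$ generated by $T\setminus\{p\alpha q\}$.

\begin{lem}\label{lem:cut}
We have $J=I\cap B$ and $\Ga\cong B/J$, so that $\Ga$ is also a subalgebra of $\La$. There is an exact sequence of $\La$-$\Ga$-bimodules
\begin{equation}\label{eq:K}
0\longrightarrow\La p\otimes q\Ga\longrightarrow\La e\otimes f\Ga\longrightarrow K\longrightarrow0,
\end{equation}
in which the first map is the inclusion and the second is $x\otimes y\mapsto x\alpha y$.
\end{lem}

\begin{proof}
A path containing $\alpha$ factors uniquely as $x\alpha y$ with $y$ avoiding $\alpha$. Hence $A=B\oplus A\alpha B$, and $x\otimes y\mapsto x\alpha y$ is an isomorphism of $A$-$B$-bimodules from $Ae\otimes fB$ to $A\alpha B=A\alpha A$. We claim that
\[
I=J\oplus N,\qquad\text{where}\quad N=I\alpha B+A\alpha J+Ap\alpha qB .
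\]
The sum is direct because $J\subseteq B$ and $N\subseteq A\alpha B$, and it is contained in $I$. Conversely, $I$ is spanned by the products $utv$, where $t\in T$ and $u,v$ are paths. Such a product lies in $I\alpha B$ if the last $\alpha$ is in $v$, in $Ap\alpha qB$ if it is in $t$, in $A\alpha J$ if it is in $u$, and in $J$ if there is no $\alpha$. This proves the claim.

It follows that $J=I\cap B$, that $\Ga\cong B/J$, and that $K\cong A\alpha B/N$. Inside $Ae\otimes fB$, the subspace $N$ corresponds to
\[
Ie\otimes fB+Ae\otimes fJ+Ap\otimes qB .
\]
The quotient of $Ae\otimes fB$ by the first two summands is $\La e\otimes f\Ga$, and the image there of the third summand is $\La p\otimes q\Ga$.
\end{proof}

\subsection{Cancelling the path \texorpdfstring{$p$}{p}}\label{sub:cancel}

The following terminology from \cite{Green} is needed only for (L$'$). Fix an admissible order on the paths of $Q$. We use only that it is a well-order in which $x\prec y$ implies $uxv\prec uyv$ whenever both products are non-zero. The \emph{tip} $\tip(z)$ of a non-zero $z\in A$ is the largest path occurring in $z$. A subset $T\subseteq I$ is a \emph{Gr\"obner basis} of $I$ if the tip of every non-zero element of $I$ has the tip of some element of $T$ as a subpath. By induction on tips, such a set generates $I$.

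In the next proof, the map $\partial$ is a standard device for free algebras, one of Cohn's transductions \cite{Cohn}. The argument for (L$'$) is essentially that of \cite[Lemma~4.1]{EGPS}.

\begin{lem}\label{lem:cancel}
If \textup{(L)} or \textup{(L$'$)} holds, then right multiplication by $p$ is an isomorphism $\La e'\to\La p$. In particular, $\La p$ is a projective left $\La$-module.
\end{lem}

\begin{proof}
We must show that $z\in Ae'$ and $zp\in I$ imply $z\in I$. Let $w$ be a path occurring in $T$ in case (L), or the tip of an element of $T$ in case (L$'$). Then
\begin{equation}\label{eq:end}
\text{if a path $uwv$ ends with $p$, then $v$ ends with $p$.}
\end{equation}
Indeed, otherwise $p=rv$ for a non-trivial terminal segment $r$ of $uw$. Then $r$ is a terminal segment of $w$, or $w$ is a subpath of $r$, and both possibilities are excluded by the hypothesis.

Assume (L). Let $\partial\colon A\to A$ be the linear map that sends each path of the form $xp$ to the path $x$, and all other paths to zero. By \eqref{eq:end} and linearity,
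\[
\partial(utv)=ut\,\partial(v)
\]
for all $t\in T$ and all paths $u,v$. Hence $\partial(I)\subseteq I$, and so $z=\partial(zp)\in I$.

Assume (L$'$), and suppose that $z$ is a counterexample with the smallest possible tip. Since $zp\in I$, we have $\tip(z)p=\tip(zp)=u\tip(t)v$ for some $t\in T$ and paths $u,v$. By \eqref{eq:end} we can write $v=v'p$, and then $\tip(z)=\tip(utv')$. Subtracting from $z$ a suitable scalar multiple of $utv'\in Ie'$ gives a counterexample with a smaller tip, which is a contradiction.
\end{proof}

\section{Proof of Main Theorem}\label{sec:proof}

\subsection{The inequality}

\begin{proof}[Proof of the Main Theorem]
As left $\La$-modules, the first two terms of \eqref{eq:K} are direct sums of copies of $\La p$ and of $\La e$. By Lemma~\ref{lem:cancel} they are projective. Thus $\pd{}_\La K\leq1$ and $\pd{}_\La\Ga\leq2$, so that $\Tor^\La_i(-,\Ga)=0$ for $i\geq3$.

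Let $X$ be a finitely generated right $\La$-module of finite projective dimension $n$. We may assume $n\geq3$. Take a minimal projective resolution $P_\bullet$ of $X$, and put $\overline P_i=P_i\otimes_\La\Ga=P_i/P_iK$. The vanishing of $\Tor$ says that
\[
0\longrightarrow\overline P_n\longrightarrow\cdots\longrightarrow\overline P_3\longrightarrow\overline P_2\longrightarrow Y\longrightarrow0
\]
is exact, where $Y$ is the cokernel of $\overline P_3\to\overline P_2$. This is a projective resolution of the finitely generated $\Ga$-module $Y$. Since $K\subseteq\rad\La$, we have $\overline P_n\neq0$, and each map $\overline P_{i+1}\to\overline P_i$ still has its image in the radical. The resolution is therefore minimal, and $n-2=\pd Y_\Ga\leq\findim\Ga$.
\end{proof}

\subsection{A sharper form}

The proof above makes no use of (R) or (R$'$). With these conditions, the same two lemmas give more. Comparisons of $\La$ and $\Ga$ in high homological degrees are known for the classical arrow removal \cite{EPS} and for bounded extensions \cite{QXZZ}, and the next argument is in the same spirit.

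\begin{thm}\label{thm:sharp}
Suppose that $I$ has a strict $\alpha$-monomial generating set or a strict $\alpha$-monomial Gr\"obner basis. Then every finitely generated right $\La$-module $X$ satisfies $\max\{\pd X_\La,2\}=\max\{\pd X_\Ga,2\}$. Consequently,
\[
\max\{\findim\La,2\}=\max\{\findim\Ga,2\}.
\]
\end{thm}

\begin{proof}
Let $f'$ be the trivial path at the target of $q$. By Lemma~\ref{lem:cancel} for the opposite algebra, left multiplication by $q$ is injective on $f'\La$, and hence on $f'\Ga$. So the first term of \eqref{eq:K} is isomorphic to $\La e'\otimes f'\Ga$.

Put $S=\La/\rad\La=\Ga/\rad\Ga$. Choose projective resolutions $P_\bullet$ of $X_\La$ and $F_\bullet$ of ${}_\Ga S$. For a $\La$-$\Ga$-bimodule $M$, let $h_n(M)$ be the $n$th homology of the total complex of $P_\bullet\otimes_\La M\otimes_\Ga F_\bullet$. This complex is an exact functor of $M$, so short exact sequences of bimodules give long exact sequences for $h_n$.

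By the K\"unneth formula, $h_n(\La e\otimes f\Ga)=H_n(P_\bullet e\otimes fF_\bullet)=0$ for $n\geq1$, and likewise with $e',f'$ in place of $e,f$. Now \eqref{eq:K} gives $h_n(K)=0$ for $n\geq2$. The sequence $0\to K\to\La\to\Ga\to0$ then gives
\[
\Tor_n^\Ga(X,S)\cong h_n(\La)\cong h_n(\Ga)\cong\Tor_n^\La(X,S)\qquad\text{for } n\geq3 .
\]
The outer isomorphisms hold because $h_n(\La)=H_n(P_\bullet\otimes_\Ga F_\bullet)$ and $h_n(\Ga)=H_n(P_\bullet\otimes_\La F_\bullet)$, and $\Tor$ may be computed from resolutions of both arguments as soon as one of the two is projective.

Over either algebra, $\pd X\geq n$ if and only if $\Tor_n(X,S)\neq0$. This proves the first assertion. The second follows because every $\Ga$-module is the restriction of a $\La$-module, namely of itself viewed through $\La\to\Ga$.
\end{proof}

\section{Examples}\label{sec:examples}

When $p$ is a single arrow and $T$ consists of relations, condition (L) just says that no path occurring in $T$ ends with $p$. This makes the Main Theorem easy to apply.

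\begin{exam}
The algebra of \cite[Examples~2.5 and~5.2]{EGPS} has no strict $\alpha$-monomial generating set, and is treated there by computing a Gr\"obner basis. Its given relations satisfy (M) with $p=\theta$, and no path occurring in them ends with the arrow $\theta$. So the Main Theorem applies to them as they stand.

The algebra of \cite[Example~5.5]{EGPS} is defined by the relations
\[
\beta\alpha\gamma\delta_1\varepsilon_1\zeta,\qquad \delta_1\varepsilon_1-\delta_2\varepsilon_2,\qquad \varepsilon_2\zeta\eta,\qquad \lambda^2 ,
\]
and it is shown there to have no strict $\alpha$-monomial Gr\"obner basis. Here $p=\beta$, and (M) and (L) hold. Thus the Main Theorem covers strictly more pairs $(\La,\alpha)$ than \cite[Theorem~4.5]{EGPS}.
\end{exam}

\begin{exam}
Let $Q$ be $1\xrightarrow{\beta}2\xrightarrow{\alpha}3$ and let $T=\{\beta\alpha\}$, which is strict $\alpha$-monomial. Then $\findim\La=2$ and $\findim\Ga=1$. Hence the constant $2$ in Theorem~\ref{thm:sharp} cannot be lowered.
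\end{exam}

Our last example shows that (M) alone is not enough for the Main Theorem.

\begin{exam}
Let $m\geq3$, and let $Q$ be the linearly oriented quiver with consecutive arrows $\beta_m,\dots,\beta_1,\alpha,\gamma_1,\dots,\gamma_m$. Let $T$ consist of $\beta_1\alpha\gamma_1$ and of the paths $\beta_{i+1}\beta_i$ and $\gamma_i\gamma_{i+1}$ for $1\leq i<m$. Then (M) holds with $p=\beta_1$ and $q=\gamma_1$, while (L) fails because of $\beta_2\beta_1$. The non-zero syzygies of the simple module at the source of $Q$ are, in order,
\[
\beta_m\La,\ \dots,\ \beta_1\La,\ \alpha\gamma_1\La,\ \gamma_2\La,\ \dots,\ \gamma_m\La ,
\]
so this module has projective dimension $2m$. On the other hand, $\Ga$ is a product of two radical square zero algebras, each given by a linearly oriented quiver with $m$ arrows. Hence $\findim\Ga=m$, and $\findim\La\geq2m>\findim\Ga+2$.
\end{exam}

\end{document}
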